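\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\D}{\mathcal{D}}

\title{Local homogeneity of holomorphic Riemannian metrics in dimension $3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Dumitrescu's theorem that, on a compact complex threefold with a holomorphic Riemannian metric, all holomorphic geometric structures of affine type are locally homogeneous. It rests on Stokes' formula and the residue theorem, and uses neither Killing fields nor the classification of surfaces.

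\section{Introduction}

A \emph{holomorphic Riemannian metric} on a complex manifold $M$ is a holomorphic field $q$ of nondegenerate quadratic forms on the holomorphic tangent bundle $TM$. The model is $dz_1^2+\dots+dz_n^2$ on $\C^n$. Such a metric has a Levi-Civita connection $\nabla$ and exponential charts, all holomorphic. It also provides a holomorphic volume form, up to sign.

Compact examples are rare. Among K\"ahler manifolds \cite{IKO} and among surfaces \cite{D2} there are only the tori and their finite quotients. Dimension $3$ is richer: it contains quotients of nonabelian Lie groups and the deformations found by Ghys \cite{Gh}. Dumitrescu proved that the local geometry is nevertheless the same at all points.

\begin{theorem}[\cite{D3}]\label{main}
Let $M$ be a compact connected complex threefold with a holomorphic Riemannian metric $q$, and let $\psi$ be a holomorphic geometric structure of affine type on $M$. Then any two points of $M$ are related by a local biholomorphism preserving both $q$ and $\psi$. In particular, $q$ and $\psi$ are locally homogeneous.
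\end{theorem}

\begin{corollary}[\cite{D3}]\label{cor}
If $\psi$ is of general type, some finite unramified cover of $M$ is the quotient of a complex Lie group by a cocompact lattice.
\end{corollary}

Theorem \ref{main} is the starting point of the uniformization theorem of Dumitrescu and Zeghib \cite{DZ}. Its extension to higher dimensions is conjectured in \cite{BD}. Both papers refer to \cite{D3} for the proof, and we know of no other.

That proof has two stages. The first obtains homogeneity on a dense open set. It relies on \cite{D2}, on results of Brunella and Ueno about threefolds, and on the Enriques--Kodaira classification. The second removes the exceptional set. It extends Killing fields, treats unipotent and semisimple isotropy separately, and uses the classification of connections on Kodaira surfaces. Dumitrescu and Melnick \cite{DM} later gave a local proof of the real analytic Lorentzian analogue of the second stage, again by studying the possible Killing algebras.

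We replace both stages by one direct argument for the following special case, which easily implies the whole theorem.

\begin{theorem}\label{vanishing}
On a compact connected complex threefold with a holomorphic Riemannian metric, a holomorphic tensor that vanishes at one point vanishes identically.
\end{theorem}

Several ideas are borrowed. Reading a structure through its jets in exponential charts goes back to Singer and Gromov \cite{Si,Gr}. Deducing homogeneity from a vanishing principle for tensors is the method of \cite{D1} for Calabi--Yau manifolds. The isotropic tensor of Lemma \ref{power} comes from \cite[Lemma 6.4]{D2}. Compact degenerate surfaces, a fibration over a curve and the vanishing of a divergence all play a role in \cite{D3}. No result of these papers is used in our proof.

What we add is a holomorphic connection on the isotropic line bundle defined by that tensor. Three applications of Stokes' formula then turn the logarithmic derivative of a section into a $1$-form on a compact curve whose residues have positive sum. Apart from basic facts on complex manifolds and algebraic group actions, the proof of Theorem \ref{main} quotes only Hilbert's description of binary nullforms and the Stein factorization.

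Section 2 gives examples. Section 3 reduces Theorem \ref{main} to Theorem \ref{vanishing}. Section 4 builds the line bundle and its connection from a hypothetical counterexample, and Section 5 derives the contradiction.

\section{Examples}

Let $\Gamma$ be a cocompact lattice in a complex Lie group $H$. Every nondegenerate quadratic form on the Lie algebra gives a left invariant metric, which descends to $\Gamma\backslash H$. The tangent bundle is trivial, so tensors have constant coefficients and Theorem \ref{vanishing} is obvious. For $H=SL(2,\C)$ and the Killing form, the metric is bi-invariant. It therefore also descends to Ghys's quotients by the actions $x\mapsto \gamma x\rho(\gamma)^{-1}$, where $\rho:\Gamma\to H$ is a homomorphism close to the trivial one \cite{Gh}. These need not be parallelizable.

Two observations explain the shape of the proof. First, for the Killing metric, left invariant fields satisfy $\nabla_VY=\frac12[V,Y]$, and the bracket is a multiple of the cross product. A left invariant isotropic line field is thus not parallel, but it becomes so once a multiple of the cross product is subtracted from $\nabla$. Proposition \ref{connection} finds the same behaviour in general.

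Second, take $T\times\C$, where $T$ is a torus with linear coordinates $(x,y)$, with the metric $2\,dx\,dz+dy^2$. The isotropic field $f=z\,\partial/\partial x$ vanishes along a compact surface, and $\nabla f=(dz/z)\otimes f$. The form $dz/z$ comes from the base $\C$ and has a positive residue. We shall see that a compact counterexample would produce the same picture over a compact base.

\section{Geometric structures and tensors}

Let $R^r(M)$ be the bundle of $r$-jets at $0$ of local charts $\C^3\to M$. Its structure group $D^r$ consists of the $r$-jets of germs of biholomorphisms of $(\C^3,0)$.

\begin{definition}
A \emph{holomorphic geometric structure of affine type} is a $D^r$-equivariant holomorphic map $\psi$ from $R^r(M)$ to an affine variety with an algebraic action of $D^r$. It is \emph{of general type} if, for arbitrarily large $s$, some value of its $s$-jet has finite stabilizer in $D^{r+s}$.
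\end{definition}

The target embeds equivariantly in a finite dimensional representation \cite[\S8.6]{Hu}, so we take it to be one.

All three statements of the introduction may be proved on a finite unramified cover. We therefore assume that $M$ is oriented: it has a bundle $P$ of direct orthonormal frames, with group $G=SO(3,\C)$, and a holomorphic volume form $\vol$ with $\nabla\vol=0$. A \emph{tensor} will mean a $G$-equivariant holomorphic map from $P$ to a finite dimensional algebraic representation of $G$.

\begin{proof}[Proof that Theorem \ref{vanishing} implies Theorem \ref{main}]
A frame $p\in P$ defines an exponential chart $e_p$, and $e_{pg}=e_p\circ g$ for $g\in G$. In this chart $(q,\psi)$ is a germ of vector valued holomorphic function at $0\in\C^3$. Let $J_s(p)$ be its Taylor polynomial of degree $s$. Then $J_s$ is a tensor.

The image of $J_s$ is a single orbit. Otherwise it contains distinct orbits $O$ and $O'$ with $\dim O\le\dim O'$. The boundary of $O$ consists of orbits of smaller dimension \cite[\S8.3]{Hu}, so $O'$ misses the Zariski closure of $O$. The polynomials of degree at most $N$ that vanish on $O$ form a representation $E$ of $G$, and for large $N$ they do not all vanish on $O'$. Evaluating them on $J_s$ gives a nonzero tensor $P\to E^*$ with a zero, against Theorem \ref{vanishing}.

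Now fix $p,p'\in P$. The sets $\{g\in G: J_s(p'g)=J_s(p)\}$ are nonempty, Zariski closed, and decrease with $s$. By noetherianity they have a common element $g$. Then $(q,\psi)$ has the same Taylor series in the charts $e_p$ and $e_{p'g}$. Hence $e_{p'g}\circ e_p^{-1}$ preserves $q$ and $\psi$, and it sends the base point of $p$ to that of $p'$.
\end{proof}

Corollary \ref{cor} follows as in \cite{D3}. For a suitable $s$, the single orbit $J_s(P)$ has finite stabilizers. A component of a fibre of $J_s$ is then a finite unramified cover of $M$ with a global frame. By Wang's theorem \cite{Wa}, a compact connected manifold with a global holomorphic frame is the quotient of a complex Lie group by a cocompact lattice.

\section{An isotropic line bundle}

From now on we suppose that Theorem \ref{vanishing} fails. Thus some nonzero tensor $t$ vanishes at a point $x_0\in M$.

\subsection{Construction of the bundle}

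\begin{lemma}\label{power}
For some $k\ge1$, the bundle $S^kTM$ has a nonzero holomorphic section $f$ that vanishes at $x_0$ and whose values are $k$-th powers of isotropic vectors.
\end{lemma}

\begin{proof}
The irreducible representations of $G\simeq PSL(2,\C)$ are the spaces $E_{2n}$ of binary forms of degree $2n$ in variables $u,v$. The standard representation is $E_2$, and its isotropic vectors are the squares of linear forms. Passing to a component, we may assume that $t$ has values in some $E_{2n}$.

A homogeneous invariant of positive degree, evaluated on $t$, gives a holomorphic function on $M$ that vanishes at $x_0$, and hence everywhere. In particular $n\geq1$. By Hilbert's theorem \cite{Hi}, a form of degree $2n$ annihilated by all such invariants has a root of multiplicity greater than $n$. Let $2n-j$ be the least multiplicity of this root among the nonzero values of $t$, so that $0\le j<n$. Consider the transvectant
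\[
f=\sum_{i=0}^{2j}(-1)^i\binom{2j}{i}\,
\big(\partial_u^{2j-i}\partial_v^{i}t\big)\big(\partial_u^{i}\partial_v^{2j-i}t\big).
\]
It is an equivariant expression in $t$, so it is a tensor with values in $E_{2k}$, where $k=2(n-j)$. It vanishes at $x_0$.

At any point, in a suitable frame, $t$ equals $b\,u^{2n-j}v^j$ plus terms of lower degree in $v$. Only the term $i=j$ of the sum survives, and $f$ is a nonzero constant times $b^2u^{2k}$. By the choice of $j$, we have $b\neq0$ at some point. Finally, $E_{2k}$ embeds equivariantly in $S^kE_2$, with $u^{2k}$ going to the $k$-th power of the isotropic vector $u^2$.
\end{proof}

Near any point, contracting $f$ with $(dz_i)^{k-1}$ for a suitable coordinate $z_i$ gives a nonzero holomorphic vector field in the isotropic direction defined by $f$. Divide it by the greatest common divisor of its components. We get an isotropic holomorphic field $Y$ whose zero set has codimension at least $2$. By Hartogs' theorem, $f=\phi Y^k$ with $\phi$ holomorphic, and $Y$ is unique up to a unit.

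The fields $Y$ are therefore local generators of a line bundle $L$ mapping to $TM$. This map is injective outside an analytic set $\Sigma$ of codimension at least $2$. We regard $f$ as a section of $L^k$. Either this section vanishes at $x_0$, or $x_0\in\Sigma$.

\begin{lemma}\label{negative}
For $j\geq1$, a holomorphic section $s$ of $L^{-j}$ that vanishes on $\Sigma$ is zero.
\end{lemma}

\begin{proof}
The holomorphic function $s^kf^j$ vanishes at $x_0$, hence everywhere.
\end{proof}

\subsection{$L$ is a subbundle with a holomorphic connection}

Consider frames $(Y,X,Z)$ with $q(X,X)=q(Y,Z)=1$ and all other products zero. Scale $\vol$ to take the values $\pm1$ on them, and call such a frame \emph{adapted} if the value is $1$. Put
\[
\alpha=q(Y,\cdot),\qquad \theta=q(X,\cdot),\qquad \zeta=q(Z,\cdot).
\]
The basis dual to an adapted frame is $(\zeta,\theta,\alpha)$, and $\vol=\zeta\wedge\theta\wedge\alpha$. The cross product, defined by $q(U\times V,W)=\vol(U,V,W)$, satisfies
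\[
V\times Y=\alpha(V)X-\theta(V)Y .
\]
Every nonzero isotropic vector $Y$ begins an adapted frame. The possible vectors $X$ are the solutions of $Y\times X=Y$. They form an affine line with direction $\C Y$, which depends only on $\C Y$. The pair $(Y,X)$ determines $Z$.

\begin{proposition}\label{connection}
The set $\Sigma$ is empty. There is a constant $h$ such that every local generator $Y$ of $L$ satisfies
\begin{equation}\label{eq:conn}
\nabla_VY=\eta(V)\,Y+h\,V\times Y
\end{equation}
for a holomorphic $1$-form $\eta$. Thus $\D Y=\eta\otimes Y$ defines a holomorphic connection $\D$ on $L$.
\end{proposition}

\begin{proof}
Since $Y$ is isotropic, $\nabla_VY$ is orthogonal to $Y$. Outside $\Sigma$, let $\sigma(V)$ be its component along $X$ in an adapted frame. Equivalently,
\[
Y\times\nabla_VY=\sigma(V)\,Y .
\]
The holomorphic $1$-form $\sigma$ extends across $\Sigma$ by Hartogs' theorem.

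We claim that $\sigma$ vanishes at each $x\in\Sigma$. Let $\ell\ge1$ be the order of vanishing of $Y$ at $x$. It suffices to see that $Y\times\nabla Y$ vanishes to order greater than $\ell$. Its order is at least $2\ell-1$, which settles the case $\ell\ge2$. If $\ell=1$, the image of the linear part of $Y$ is an isotropic subspace, hence a line. The linear part of $Y\times\nabla Y$ is then a cross product of collinear vectors, so it is zero.

Multiplying $Y$ by a unit multiplies $\sigma$ by the same unit. Hence $\sigma(Y)$ and $q(\sigma,\sigma)$ define sections of $L^{-2}$. They vanish on $\Sigma$, so they are zero by Lemma \ref{negative}. Outside $\Sigma$, the first condition puts $\sigma$ in the span of $\theta$ and $\alpha$, and the second then gives $\sigma=h\alpha$. The holomorphic function $h$ does not depend on the generator $Y$. It extends to $M$ and is constant.

It follows that $\nabla_VY-h\,V\times Y$ is a multiple of $Y$ outside $\Sigma$. This gives \eqref{eq:conn} there, and $\eta$ extends across $\Sigma$. Along any path, \eqref{eq:conn} is a homogeneous linear differential equation for $Y$. If $Y$ vanished at one point it would vanish nearby. So $\Sigma$ is empty.
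\end{proof}

Lemma \ref{negative} now says that $H^0(M,L^{-j})=0$ for all $j\geq 1$. In particular, \emph{every holomorphic section of a positive power of $L$ has a zero}, since otherwise its inverse would be a section of a negative power.

The possible vectors $X$ form an affine bundle over $M$. Using a partition of unity, fix a \emph{smooth} global section $X$ of it. Each local holomorphic generator $Y$ of $L$ then determines a smooth adapted frame $(Y,X,Z)$. The forms $\theta$ and $\zeta\wedge\alpha$ are globally defined.

We differentiate only in directions of type $(1,0)$. By \eqref{eq:conn} and $\nabla q=0$, there is a smooth $(1,0)$-form $\gamma$ such that
\begin{align*}
\nabla Y&=(\eta-h\theta)\otimes Y+h\alpha\otimes X,\\
\nabla X&=(\gamma-h\zeta)\otimes Y-h\alpha\otimes Z,\\
\nabla Z&=-(\gamma-h\zeta)\otimes X-(\eta-h\theta)\otimes Z.
\end{align*}
Lower the indices and antisymmetrize. Since $\nabla$ has no torsion we obtain, with $a=2h$,
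\begin{equation}\label{eq:structure}
\partial\alpha=(\eta-a\theta)\wedge\alpha,\qquad
\partial\theta=\gamma\wedge\alpha,\qquad
\partial\zeta=-\eta\wedge\zeta-\gamma\wedge\theta .
\end{equation}
The form $\alpha$ is holomorphic, so the first equation shows that $L^\perp=\ker\alpha$ is tangent to a nonsingular holomorphic foliation. We identify $L$ with its conormal bundle by $Y\mapsto\alpha$. The sign $\equiv$ will denote equality of $1$-forms modulo $\alpha$.

The curvature $d\eta$ of $\D$ is a global holomorphic $2$-form. Write it as $-\iota_W\vol$, where $W$ is a holomorphic vector field. The section $q(W,\cdot)|_L$ of $L^{-1}$ is zero, so $W=cX+eY$ locally. The function $c$ does not depend on the choice of $X$ or $Y$, so it is holomorphic on $M$, hence constant. With $\nu=c\zeta-e\theta$ and $\beta=q(W,\cdot)$, we have
\begin{equation}\label{eq:curvature}
d\eta=\nu\wedge\alpha,\qquad \nu(Y)=c,\qquad \beta\equiv c\,\theta .
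\end{equation}
Note that $\beta$ is a global \emph{holomorphic} $1$-form.

\section{From a section of $L^k$ to a form on a curve}

We use Stokes' formula in the following classical form.

\begin{lemma}\label{stokes}
Let $\omega$ be a nonzero holomorphic $n$-form on a compact complex $n$-manifold, and let $\xi$ be a form or a current of type $(n-1,0)$. If $\partial\xi=\kappa\,\omega$ with $\kappa$ constant, then $\kappa=0$.
\end{lemma}

\begin{proof}
Integrate $\kappa\,\omega\wedge\bar\omega=d(\xi\wedge\bar\omega)$.
\end{proof}

\subsection{Choice of the section}

We now choose $k$ and $f$ afresh. Let $k\geq1$ be minimal with $H^0(M,L^k)\neq0$. For a nonzero section $f=\phi Y^k$, put
\[
\eta_f=\frac1k\,\frac{\D f}{f}=\eta+\frac1k\,\frac{d\phi}{\phi}.
\]
This is a global meromorphic $1$-form, and $d\eta_f=d\eta$ away from the zeros of $f$.

\begin{lemma}\label{eigen}
One can choose $f$ so that $\eta_f\equiv\lambda\theta$ for a constant $\lambda$.
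\end{lemma}

\begin{proof}
For any $f\in H^0(M,L^k)$, the restriction of $\D f$ to $L\subset TM$ is a section of $L^{k-1}$. If $k>1$, it is zero by minimality. If $k=1$, it is a constant $\kappa$, and $f$ is a vector field. Where $f\ne0$ we may take $Y=f$, and \eqref{eq:structure} gives
\[
\partial(\iota_f\vol)=\partial(\theta\wedge\alpha)=\eta(Y)\,\vol=\kappa\,\vol .
\]
So $\kappa=0$ by Lemma \ref{stokes}.

In both cases $\D_Yf=0$. Hence $\D_Xf$ does not depend on the choice of $X$, and is holomorphic. Thus $\D_X$ is an endomorphism of the finite dimensional space $H^0(M,L^k)$. Take for $f$ an eigenvector, and call its eigenvalue $k\lambda$.
\end{proof}

Fix this $f$. Its zero set $\Delta$ is not empty. Let $z$ be a local coordinate constant on the leaves, and take the generator $\alpha=dz$. Then $\eta\equiv a\theta$ by \eqref{eq:structure}. Writing $f=\phi\,dz^k$, we find
\begin{equation}\label{eq:phi}
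d\phi\equiv k\mu\,\phi\,\theta,\qquad\text{where }\mu=\lambda-a .
\end{equation}
This is a linear differential equation along the leaves, so $\Delta$ is a union of leaves. Being a compact hypersurface, it is a finite union of compact leaves. Near a point of such a leaf $S=\{z=0\}$ we have
\begin{equation}\label{eq:local}
f=z^m u\,dz^k,\qquad \eta_f=\frac mk\,\frac{dz}{z}+(\text{holomorphic}),
\end{equation}
where $u$ is a unit and $m\geq1$ depends only on $S$.

\subsection{$f$ is constant along the leaves}

\begin{proposition}\label{constants}
We have $\lambda=a$ and $c=a^2$. In particular, $\phi$ is a function of $z$ alone.
\end{proposition}

\begin{proof}
We first integrate over $M$. Equations \eqref{eq:structure}, \eqref{eq:curvature} and $\eta_f\equiv\lambda\theta$ give
\[
\partial(\zeta\wedge\alpha)=\big(a-\gamma(Y)\big)\vol,\qquad
\partial(\theta\wedge\eta_f)=\big(c-\lambda\gamma(Y)\big)\vol .
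\]
The second identity holds on all of $M$ in the sense of currents. Indeed, by \eqref{eq:local}, $\eta_f$ is locally the sum of $\frac mk\,\partial\log|z|^2$ and a holomorphic form. So it is integrable, and $\partial\eta_f=d\eta$ as currents. Lemma \ref{stokes}, applied to $\theta\wedge\eta_f-\lambda\,\zeta\wedge\alpha$, yields
\begin{equation}\label{eq:M}
c=a\lambda .
\end{equation}

We next integrate over a leaf $S\subset\Delta$. In the notation of \eqref{eq:local}, the restriction of $u\,dz^{k+m}$ to $S$ does not depend on the transverse coordinate $z$. So the local generators $\alpha=u^{1/(k+m)}dz$ agree along $S$ up to roots of unity. We use these generators. By \eqref{eq:phi}, $du/u\equiv k\mu\theta$, and therefore
\[
\partial\alpha=\mu_0\,\theta\wedge\alpha,\qquad
\eta\equiv(a+\mu_0)\theta,\qquad\text{where }\mu_0=\frac{k}{k+m}\,\mu .
\]
Multiplying $\alpha$ by a unit divides $\zeta$, $\gamma$ and $\nu$ by that unit. Hence their restrictions to $S$ become globally defined on a finite unramified cover of $S$. On this cover $\omega=\zeta\wedge\theta$ is a holomorphic volume form, because $\omega\wedge\alpha=\vol$.

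The forms $\gamma\wedge\alpha=\partial\theta$ and $\nu\wedge\alpha=d\eta$ are $\partial$-closed. Expanding these two conditions gives $\partial\gamma=\mu_0\,\gamma\wedge\theta$ and $\partial\nu=\mu_0\,\nu\wedge\theta$ on $S$. Together with the last equation of \eqref{eq:structure}, this reads
\[
\partial\gamma=\mu_0\gamma(Y)\,\omega,\qquad
\partial\nu=\mu_0c\,\omega,\qquad
\partial\zeta=\big(a+\mu_0-\gamma(Y)\big)\omega .
\]
Lemma \ref{stokes}, applied to $\nu$ and to $\gamma+\mu_0\zeta$, yields
\begin{equation}\label{eq:S}
\mu_0c=0,\qquad \mu_0(a+\mu_0)=0 .
\end{equation}

Suppose that $\mu\neq0$. Then $\mu_0\ne0$, so \eqref{eq:S} gives $c=0$ and $a=-\mu_0\neq0$. By \eqref{eq:M}, $\lambda=0$. Thus $\mu=-a=\mu_0$, which is impossible since $m\ge1$. Hence $\mu=0$, that is, $\lambda=a$. The remaining assertions follow from \eqref{eq:M} and \eqref{eq:phi}.
\end{proof}

\subsection{The residue theorem}

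Put $\tau=\eta_f$ if $a=0$, and $\tau=\eta_f-\beta/a$ if $a\neq0$. Since $\eta_f\equiv a\theta$ and $\beta\equiv a^2\theta$, the meromorphic form $\tau$ vanishes on the leaves. Locally $\tau=g\,dz$. The function $g$ is holomorphic outside $\Delta$, and near a leaf $S\subset\Delta$ it is $m/(kz)$ plus a holomorphic function.

The quotient $F=\tau^k/f=g^k/\phi$ is a global meromorphic function. It is holomorphic outside $\Delta$, and near $S$ it is $z^{-k-m}$ times a unit. So $F:M\to P^1(\C)$ is a nonconstant holomorphic map, with $F^{-1}(\infty)=\Delta$.

\begin{lemma}
The map $F$ is constant on the leaves.
\end{lemma}

\begin{proof}
Fix a leaf $S\subset\Delta$. Since $\phi=\phi(z)$, we can form
\[
w=\Big(\int_0^z\phi^{1/k}\,dz\Big)^k .
\]
This is $z^{k+m}$ times a unit, and it depends neither on the coordinate $z$ nor on the choice of the root. So $w$ is a holomorphic function on a neighbourhood of $S$, constant along the leaves, which vanishes only on $S$. As $S$ is compact, the level sets of $w$ close to $S$ are compact. Thus all leaves close to $S$ are compact, and $F$, being holomorphic on those other than $S$, is constant on each of them. We get $dF\wedge\alpha=0$ on an open set, and hence everywhere.
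\end{proof}

\begin{proof}[End of the proof of Theorem \ref{vanishing}]
By the Stein factorization \cite[Chapter 10]{GR}, $F$ is the composition of a holomorphic map $\pi:M\to C$ with connected fibres, onto a compact Riemann surface, and a finite map $C\to P^1(\C)$. Locally $\pi$ is a nonconstant function of $z$.

Remove from $C$ the critical values of $\pi$ and the finite set $\pi(\Delta)$. Over the remaining points, $\tau$ is a holomorphic multiple of $\pi^*dy$, where $y$ is a local coordinate on $C$. The coefficient is constant on the fibres, which are compact and connected. Hence $\tau=\pi^*\tau_0$ there, for a holomorphic $1$-form $\tau_0$ on the punctured curve.

Let $b\in C$ be a puncture, and take a small disc transverse to the foliation at a point $x\in\pi^{-1}(b)$. The map $\pi$ has a finite degree $\delta\geq1$ on this disc, and $\delta\operatorname{Res}_b\tau_0$ is the residue of $\tau$ on the disc. That residue is $m/k>0$ if $x\in\Delta$, and $0$ otherwise. Since $\Delta$ is not empty, the residues of $\tau_0$ have positive sum. This contradicts the residue theorem, and completes the proofs of Theorems \ref{vanishing} and \ref{main}.
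\end{proof}

{\small
\noindent Keywords: compact complex threefolds, holomorphic Riemannian metrics, local homogeneity, holomorphic foliations.

\noindent Mathematics Subject Classification: 53C56, 53A55, 32J17.
}

\end{document}
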